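\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bom}{{\boldsymbol\omega}}
\newcommand{\bi}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\pr}[2]{\langle #1,#2^\vee\rangle}
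\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gch}{gch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Demazure modules of rational level]{On Demazure modules of rational level and fusion products for affine hyperalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theorem of Bianchi, Macedo and Moura on local Weyl modules for affine hyperalgebras to a family of modules which contains all fusion products of Kirillov--Reshetikhin modules, perfect or not. There is no restriction on the simple Lie algebra or on the characteristic. Each member of the family is a generalized Demazure module with rational levels, and its graded character is given by a Demazure-type formula independent of the ground field. It has a Demazure flag of every level above an explicit bound. For fusion products of Kirillov--Reshetikhin modules, this bound determines exactly the integral levels at which a flag exists.
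\end{abstract}

\maketitle

\section*{Introduction}

Let $\g$ be a complex simple Lie algebra. The local Weyl modules of Chari and Pressley \cite{CP} are the universal finite-dimensional highest-weight modules for its loop and current algebras. The graded ones are level one Demazure modules if $\g$ is simply laced \cite{CP,CL,FL07}, and in general they are filtered by such modules \cite{N12a}. Jakeli\'c and Moura \cite{JM07} defined local Weyl modules for the corresponding hyperalgebras over an algebraically closed field $\F$. Bianchi, Macedo and Moura \cite[Theorem 1.5.2]{BMM} carried both statements over to that setting, and deduced that the characters do not depend on $\F$ and that local Weyl modules for hyper loop algebras factor as tensor products. Their proof takes the characteristic zero results as input, and it excludes characteristics $2$ and $3$ in type $G_2$.

A graded local Weyl module is a fusion product \cite{FeLo} of Kirillov--Reshetikhin modules $KR(i,m)$ with $m=1$. Over $\mathbb C$, much is known for arbitrary $m$. The graded characters of the fusion products are given by fermionic formulas \cite{AK,DK}, and Naoi found defining relations \cite{N17}. Let $r_i$ be the ratio of the squared lengths of a long root and of $\alpha_i$. If $m/r_i$ is an integer (the \emph{perfect} case), then $KR(i,m)$ is a Demazure module of level $m/r_i$ \cite{FL07}. Fusion products of Demazure modules were studied in \cite{N12b,CV,CSVW,Ra,VV}. Dumanski \cite{Du}, proving a conjecture of Ravinder, identified a large class of them, with different integral levels, with generalized Demazure modules. Flags of higher level are provided by Joseph's theorem \cite{Jo} in simply laced types, and by Kato \cite{Ka} also in twisted types. For $\mathfrak{sl}_2$, the levels at which a fusion product has a Demazure flag were determined in \cite{CSSW}.

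The purpose of this paper is to prove all parts of \cite[Theorem 1.5.2]{BMM} for a family which includes these fusion products, in every untwisted type and every characteristic, with no perfectness assumption and with flags of all possible integral levels. The main point is that levels need not be integers. Every $KR(i,m)$ is a Demazure module of level $m/r_i$, and every graded local Weyl module is a Demazure module of level $1/r$, where $r$ is the lacing number. To our knowledge, the character formula and the sharp criterion for flags in the non-perfect case are new even over $\mathbb C$.

The proof uses neither global bases nor the characteristic zero results above. We attach a Demazure module to each real weight of positive level by rounding down a real divisor on a Bott--Samelson variety. As the weight moves along a line, the rounded divisor changes by one component at a time. This gives both cohomology vanishing and the flags. The argument is modelled on the integrality condition for Lakshmibai--Seshadri paths \cite{Li}, and the Demazure operators with floor functions that arise are close to the operators on quasi-polynomials of Sahi, Stokman and Venkateswaran \cite{SSV}. We then find generators and relations by testing poles along explicit curves in a convolution variety. For integral levels, the link between generalized Demazure modules and Bott--Samelson varieties is due to \cite{LLM}, and convolution varieties were used to compute fusion products in \cite{Du}.

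Section \ref{s:main} states the results, and Section \ref{s:tech} collects preliminary lemmas. Section \ref{s:real} constructs the flags for real weights. Section \ref{s:proof} proves the main theorem. It ends with an example showing that independence of the field fails for general Chari--Venkatesh modules.

\section{The main results}\label{s:main}

\subsection{Finite type data and hyperalgebras}

Let $R^+$ be the set of positive roots of $\g$, with simple roots $\alpha_i$, $i\in I$, highest root $\theta$ and coroots $h_\alpha$. Fix a Chevalley basis $x_\alpha^\pm,h_i$. We write $\omega_i$, $P$, $P^+$ and $\mathcal W$ for the fundamental weights, the weight lattice, the dominant weights and the Weyl group. Normalize the invariant form by $(\theta,\theta)=2$ and put $r_\alpha=2/(\alpha,\alpha)$, $r_i=r_{\alpha_i}$, $r=\max_i r_i$. Thus $\kappa(h_\alpha)=r_\alpha(\kappa,\alpha)$. The form identifies the coweight lattice with $P^\vee=\bigoplus_i\Z r_i\omega_i$.

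Throughout, $\F$ is an algebraically closed field of arbitrary characteristic. Put $\tilde\g=\g[t,t^{-1}]$ and $x^\pm_{\alpha,s}=x^\pm_\alpha\otimes t^s$. The divided powers $(x^\pm_{\alpha,s})^{(k)}$ generate integral forms $U_\Z(\g[t])\subset U_\Z(\tilde\g)$. The hyperalgebras $U_\F(\g[t])$ and $U_\F(\tilde\g)$, and those of the usual subalgebras, are obtained by base change \cite[\S1.3]{BMM}. We use the series
\[
X_{\alpha,s}(u)=\sum_{p\ge0}x^-_{\alpha,s+p}u^{p+1},\qquad X_\alpha(u)=X_{\alpha,0}(u),\qquad
\Lambda^\pm_\alpha(u)=\exp\Big(-\sum_{s>0}\frac{h_\alpha\otimes t^{\pm s}}{s}u^s\Big).
\]
The coefficients of $X_{\alpha,s}(u)^{(k)}$ and $\Lambda^\pm_\alpha(u)$ lie in the integral form. For a series $f(u)$, the inequality $\deg f\le d$ means that the coefficient of $u^p$ vanishes for every $p>d$.

\subsection{Affine type data}

Let $\hat P=\Z\Lambda_0\oplus P\oplus\Z\delta$ and $\hat P_\R=\R\otimes\hat P$. The weight $\eta=\ell\Lambda_0+\kappa+m\delta$ has level $\ell$, and for a real root $\gamma=\alpha+s\delta$ we have
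\[
\pr{\eta}{\gamma}=r_\alpha\big((\kappa,\alpha)+s\ell\big).
\]
As affine simple roots we take
\[
\beta_i=-\alpha_i\quad(i\in I),\qquad \beta_0=\theta+\delta .
\]
This base is conjugate to the usual one under the longest element $w_0\in\mathcal W$. With this choice, $\g$-stable Demazure modules are generated over the affine Borel subalgebra by their highest-weight vectors. The positive real roots are $-\alpha+s\delta$ and $\alpha+(s+1)\delta$, where $\alpha\in R^+$ and $s\ge0$.

Let $\hat C\subset\hat P_\R$ be the cone on which all $\beta_i^\vee$ are nonnegative. A weight $\eta$ of positive level is conjugate under the affine Weyl group to a unique element of $\hat C$, whose stabilizer is finite and generated by simple reflections. Let $w_\eta$ be the shortest element with $w_\eta^{-1}\eta\in\hat C$, and let $|\eta|$ be its length. For a positive real root $\gamma$, we have $w_\eta^{-1}\gamma<0$ if and only if $\pr\eta\gamma<0$.

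The extended affine Weyl group contains the translations
\[
t_\eps(\eta)=\eta+\ell\eps-\big((\kappa,\eps)+\tfrac\ell2(\eps,\eps)\big)\delta,\qquad \eps\in P^\vee .
\]
For dominant $\eps$, the length of $t_\eps$ is $\sum_{\alpha\in R^+}(\eps,\alpha)$. On the group ring $\Z[\hat P_\R]$ define
\begin{equation}\label{e:op}
\partial_ie^\eta=e^{s_i\eta}\,\frac{1-e^{(\fl a+1)\beta_i}}{1-e^{\beta_i}},\qquad a=\pr\eta{\beta_i}.
\end{equation}
For integral $\eta$ this is Demazure's operator. Given a reduced expression $w=s_{i_1}\cdots s_{i_L}\pi$ with $\pi$ of length zero, put $\partial_w=\partial_{i_1}\cdots\partial_{i_L}\pi$. Our formulas hold for every choice of reduced expressions. The graded character of a graded $U_\F(\g[t])$-module $M$ is $\gch M=\sum_{\kappa,m}\dim M[m]_\kappa\,e^{\kappa+m\delta}$.

\subsection{Demazure modules, local Weyl modules and fusion products}

For $\lambda\in P^+$, the graded local Weyl module $W^c_\F(\lambda)$ is the $U_\F(\g[t])$-module generated by a vector $v$ of weight $\lambda$ and degree $0$, with the following relations: $v$ is killed by the augmentation ideals of $U_\F(\mathfrak n^+[t])$ and $U_\F(t\mathfrak h[t])$, and by $(x^-_\alpha)^{(k)}$ for $k>\lambda(h_\alpha)$. For a \emph{rational} number $\ell>0$, let $D_\F(\ell,\lambda)$ be its quotient by the relations
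\[
(x^-_{\alpha,s})^{(k)}v=0,\qquad \alpha\in R^+,\ s\ge0,\ k>\max\{0,\lambda(h_\alpha)-s\ell r_\alpha\}.
\]
For integral $\ell$ these are the Demazure modules of \cite{BMM}. We write $D_\F(\ell,\lambda,m)$ when $v$ is placed in degree $m$. A \emph{Demazure flag of level $\ell$} is a filtration by graded submodules whose quotients have the form $D_\F(\ell,\kappa,m)$.

By a \emph{chain} of weight $\lambda$ we mean a sequence $\bl=((\ell_1,\lambda_1),\dots,(\ell_n,\lambda_n))$, where the $\ell_j$ are rational and the $\lambda_j\in P^+\setminus\{0\}$ have sum $\lambda$, such that
\[
\ell_1\ge\dots\ge\ell_n>0\qquad\text{and}\qquad \eps_j:=\lambda_j/\ell_j\in P^\vee\ \text{ for all } j<n.
\]
The chain is \emph{rectangular} if $\eps_n\in P^\vee$ as well. A nonempty subsequence of a chain is a chain.

For $\alpha\in R^+$, write each $\lambda_j(h_\alpha)$ as a sum of parts equal to $\ell_jr_\alpha$, followed by at most one smaller positive part. A smaller part can occur only for $j=n$. Hence, listing the parts for $j=1,\dots,n$ in turn gives a weakly decreasing sequence $\xi^\alpha_1\ge\xi^\alpha_2\ge\cdots$. Define $V_\F(\bl)$ to be the quotient of $W^c_\F(\lambda)$ by the relations
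\begin{equation}\label{e:rel}
\deg X_\alpha(u)^{(k)}v\le e_\alpha(k;\bl):=\Big\lfloor\sum_q\min\{k,\xi^\alpha_q\}\Big\rfloor,\qquad\alpha\in R^+,\ k\ge1 .
\end{equation}
This is a divided power version of the relations of Chari and Venkatesh \cite{CV}.

For $a\in\F$, let $M_a$ be the pull-back of a module $M$ by $t\mapsto t+a$. If $M$ is generated by $v$, filter it by the subspaces $\sum_{d\le m}U_\F(\g[t])[d]\,v$, and let $\gr M$ be the associated graded module. The fusion product of $M^1,\dots,M^p$ at distinct points $a_1,\dots,a_p$ is $\gr(\bigotimes_bM^b_{a_b})$, formed with respect to the tensor product of the generators.

Finally, let $\bl^1,\dots,\bl^p$ be chains of weights $\kappa_1,\dots,\kappa_p$, and let $a_1,\dots,a_p\in\F^\times$ be distinct. Put $\bom=\prod_b\bom_{\kappa_b,a_b}$, in the notation of \cite[\S1.4]{BMM}. The local Weyl module $W_\F(\bom)$ is the universal finite-dimensional $U_\F(\tilde\g)$-module generated by a highest-weight vector $v$ of weight $\sum_b\kappa_b$ with $\Lambda^\pm_\alpha(u)v=\prod_b(1-a_b^{\pm1}u)^{\kappa_b(h_\alpha)}v$. Let $\tilde V_\F(\bl^\bullet,a_\bullet)$ be its quotient by the relations
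\begin{equation}\label{e:looprel}
\deg\Big(\prod_b(1-a_bu)^{e_\alpha(k;\bl^b)}\,X_\alpha(u)^{(k)}v\Big)\le\sum_be_\alpha(k;\bl^b),\qquad\alpha\in R^+,\ k\ge1.
\end{equation}

\begin{thm}\label{t:main}
Let $\bl$ be a chain of weight $\lambda$.
\begin{enumerate}[(a)]
\item $V_\F(\bl)$ is a generalized Demazure module with rational levels, in the sense of \eqref{e:gendem}. If $n=1$, it is isomorphic to $D_\F(\ell_1,\lambda)$. If $\bl$ is rectangular, the relations \eqref{e:rel} for simple $\alpha$ imply the others. The graded character does not depend on $\F$ and is given by
\begin{align}
e^{\ell\Lambda_0}\gch D_\F(\ell,\lambda)&=\partial_{w_\eta}\big(e^{w_\eta^{-1}\eta}\big), &&\eta=\ell\Lambda_0+\lambda,\label{e:ch1}\\
e^{\ell_1\Lambda_0-m\delta}\gch V_\F(\bl)&=\partial_{t_{\eps_1}}\big(e^{\ell_1\Lambda_0}\gch V_\F(\bl')\big), &&m=(\lambda-\tfrac12\lambda_1,\eps_1).\label{e:ch2}
\end{align}
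In \eqref{e:ch2}, $n>1$ and $\bl'$ is $\bl$ without its first term.

\item $V_\F(\bl)$ has a Demazure flag of level $\ell$ for every rational $\ell\ge\ell_1$. The multiplicities in the flag do not depend on $\F$. If $\eps_1\in P^\vee$, there is no Demazure flag of positive integral level $\ell<\ell_1$.

\item Split $\bl$ into subsequences $\bl^1,\dots,\bl^p$. For any distinct $a_1,\dots,a_p\in\F$, the fusion product $V_\F(\bl^1)*\dots*V_\F(\bl^p)$ is defined and is isomorphic to $V_\F(\bl)$. In particular,
\[
V_\F(\bl)\cong D_\F(\ell_1,\lambda_1)*\dots*D_\F(\ell_n,\lambda_n).
\]

\item If moreover all $a_b\neq0$, then $\tilde V_\F(\bl^\bullet,a_\bullet)\cong\bigotimes_bV_\F(\bl^b)_{a_b}$ as $U_\F(\tilde\g)$-modules.
\end{enumerate}
\end{thm}

Several cases are known over $\mathbb C$. For integral levels, the presentation with $n=1$ is due to Chari and Venkatesh \cite{CV}, and the fusion product of the $D_{\mathbb C}(\ell_j,\lambda_j)$ was identified with a generalized Demazure module in \cite[Theorem B]{Du}. For simply laced $\g$, the latter result and \cite{Jo} give flags of integral level. For Kirillov--Reshetikhin factors, the presentation of the fusion product by simple roots is \cite[Theorem B]{N17}. We use none of these results.

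The case in which all levels equal $1/r$ contains \cite[Theorem 1.5.2]{BMM}, now without the hypothesis in type $G_2$. The isomorphism which that theorem gives for simply laced $\g$ extends to all types.

\begin{cor}\label{c:weyl}
For every $\lambda\in P^+$ we have $W^c_\F(\lambda)\cong D_\F(1/r,\lambda)$, and this module has a Demazure flag of every rational level $\ell\ge1/r$. For distinct $a_b\in\F^\times$ we have $W_\F(\prod_b\bom_{\kappa_b,a_b})\cong\bigotimes_bW^c_\F(\kappa_b)_{a_b}$.
\end{cor}

Following \cite{CM}, let $KR_\F(i,m)$, $m\ge1$, be the quotient of $W^c_\F(m\omega_i)$ by the relations $(x^-_{\alpha_i,s})^{(k)}v=0$ for $s,k\ge1$.

\begin{cor}\label{c:KR}
We have $KR_\F(i,m)\cong D_\F(m/r_i,m\omega_i)$. For any choice of distinct points, the fusion product $KR_\F(i_1,m_1)*\dots*KR_\F(i_n,m_n)$ is the quotient of $W^c_\F(\sum_jm_j\omega_{i_j})$ by the relations
\[
\deg X_{\alpha_i}(u)^{(k)}v\le\sum_{j:\,i_j=i}\min\{k,m_j\},\qquad i\in I,\ k\ge1 .
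\]
Its graded character does not depend on $\F$. It has a Demazure flag of level $\ell\in\Z_{>0}$ if and only if $m_j\le\ell r_{i_j}$ for all $j$.
\end{cor}

\begin{cor}\label{c:Z}
The $U_\Z(\g[t])$-module defined by the same relations as $V_\F(\bl)$ is free over $\Z$. Each graded piece of $V_\F(\bl)$ is filtered by Weyl modules for $U_\F(\g)$.
\end{cor}

\begin{rem}\label{r:limit}
The relations \eqref{e:rel} make sense for arbitrary partitions $\xi^\alpha$ of the numbers $\lambda(h_\alpha)$, and \cite{BMM} asks whether the results of \cite{CV} extend to positive characteristic. Independence of the field is false in that generality (Proposition \ref{p:counter}), so some condition on the $\xi^\alpha$ is necessary. We do not claim that chains exhaust the cases in which it holds.
\end{rem}

\section{Further notation and technical lemmas}\label{s:tech}

\subsection{Generating series}\label{ss:series}

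We use three elementary facts, all valid in every characteristic. First, the $\Z$-form of $W^c_\F(\lambda)$ defined by the same relations is a finitely generated abelian group \cite[Proposition 3.3.2]{BMM}, so $W^c_\F(\lambda)$ is finite-dimensional. Second, $W_\F(\bom)=U_\F(\mathfrak n^-[t])v$; this comes from \cite{JM07,JM10}, see \cite[\S3.4]{BMM}. Third, in a local Weyl module of highest weight $\lambda$, graded or not, Garland's identity \cite[Lemma 2.1.1]{BMM} gives
\begin{equation}\label{e:garland}
\deg X_\alpha(u)^{(k)}\Lambda^+_\alpha(u)v\le\lambda(h_\alpha)\qquad\text{for all }\alpha\in R^+,\ k\ge0 .
\end{equation}
In the graded case, $\Lambda^+_\alpha(u)v=v$.

\begin{lem}\label{l:equiv}
Let $v$ be a vector in a $U_\F(\g[t])$-module and let $\alpha\in R^+$. Let $\xi_1\ge\xi_2\ge\cdots$ be a finite sequence of positive numbers, and put $d(s)=\sum_{q>s}\xi_q$. Then $\deg X_\alpha(u)^{(k)}v\le\sum_q\min\{k,\xi_q\}$ for all $k\ge0$ if and only if, for every $s\ge0$,
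\begin{equation}\label{e:A}
\deg X_{\alpha,s}(u)^{(k)}v\le d(s)\qquad\text{for all }k\ge0.
\end{equation}
Moreover, \eqref{e:A} implies
\begin{equation}\label{e:B}
(x^-_{\alpha,s})^{(k)}v=0\qquad\text{for all }k>d(s).
\end{equation}
\end{lem}

\begin{proof}
The difference $u^{-s}X_\alpha(u)-X_{\alpha,s}(u)$ is a polynomial in $u^{-1}$, and the $x^-_{\alpha,p}$ commute with each other. By the binomial formula for divided powers, \eqref{e:A} holds if and only if $\deg X_\alpha(u)^{(k)}v\le sk+d(s)$ for all $k$. The first claim follows because $\min_s(sk+d(s))=\sum_q\min\{k,\xi_q\}$. For \eqref{e:B}, take the coefficient of $u^k$.
\end{proof}

\subsection{Groups and Schubert varieties}\label{ss:groups}

Let $G$ be the simply connected group over $\F$ of the same type as $\g$. Let $B=TN^+$ be its Borel subgroup, $N^-$ the opposite unipotent subgroup, and $x_{\pm\alpha}(\cdot)$ the root subgroups. Put $K=G[[t]]$ and $\cN=N^-[[t]]$. The set $\cN B[[t]]$ is open and dense in $K$.

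The distribution algebra of the smooth $\Z$-group $G(\Z[t]/t^N)$ contains the images of all $(x^\pm_{\alpha,s})^{(k)}$. Hence a finite-dimensional rational $K$-module $M$ is a $U_\F(\g[t])$-module, and on $M$ we have
\begin{equation}\label{e:exp}
x_{\pm\alpha}\Big(\sum_pc_pt^p\Big)=\prod_p\sum_kc_p^k\,(x^\pm_{\alpha,p})^{(k)} .
\end{equation}
For $a\ne0$, the element $t+a$ is invertible modulo $t^N$. The same construction, carried out over $\Z[a^{\pm1}]$ and then specialized, makes $M_a$ a $U_\F(\tilde\g)$-module. Formula \eqref{e:exp} also defines an action of $\cN$ on any finite-dimensional graded $U_\F(\g[t])$-module, because Chevalley's commutator relations hold over $\Z$.

\begin{lem}\label{l:gen}
For each $N$, the group $N^-(\F[t]/t^N)$ is generated by the subgroups $x_{-\alpha_i}(\F[t]/t^N)$, $i\in I$.
\end{lem}

\begin{proof}
These subgroups generate a closed connected subgroup. Its Lie algebra contains all $x^-_{\alpha_i,s}$ and is stable under the divided powers of $\operatorname{ad}x^-_{\alpha_i}$. A nonsimple positive root can be written as $\alpha=\alpha'+k\alpha_i$ with $k\ge1$, $\alpha'\in R^+$ and $\alpha'-\alpha_i$ not a root. Then $(\operatorname{ad}x^-_{\alpha_i})^{(k)}x^-_{\alpha',s}=\pm x^-_{\alpha,s}$. By induction on height, the subgroup has the full Lie algebra.
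\end{proof}

We shall compute in rank one through the identification $SL_2[[t]]/B[[t]]=\mathbb P^1(\F((t)))$. Under it,
\begin{equation}\label{e:P1}
x_{-\alpha}(f)B[[t]]\leftrightarrow f,\qquad x_\alpha(f)s_\alpha B[[t]]\leftrightarrow1/f,\qquad x_{-\alpha}(h)\text{ acts by adding }h .
\end{equation}

Let $\mathcal G\supset K$ be the affine Kac--Moody group, a central extension of $G((t))\rtimes\mathbb G_m$. Its maximal torus has character group $\hat P$. Let $\cB$ be the Borel subgroup for our base, $\cU$ its pro-unipotent radical, and $\cP_i$ the minimal parabolic subgroups. Thus $\cU$ is the preimage of $N^-$ in $K$. We use the standard geometry of the partial flag varieties of $\mathcal G$ over $\F$, in particular the normality of Schubert varieties \cite{Ma,Fa}.

Let $\nu\in\Q\otimes P$ be dominant. Let $\cF_\nu$ be the quotient of $\mathcal G$ by the parahoric subgroup whose real roots are the $\gamma$ with $\pr{\Lambda_0+\nu}\gamma\ge0$, and let $y_\nu$ be its base point. Let $\cL_\nu$ be the equivariant $\Q$-line bundle whose fibre at $y_\nu$ has weight $-(\Lambda_0+\nu)$. The point $y_\nu$ is fixed by $B[[t]]$. Its stabilizer in $\cN$ is the product of the groups $x_{-\alpha}(\F t^s)$ with $s\ge(\nu,\alpha)$. So the Schubert cell $\cB y_\nu$ equals $\cN y_\nu$, its closure $S_\nu$ is $K$-stable, and
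\begin{equation}\label{e:len}
\dim S_\nu=|\Lambda_0+\nu|=\sum_{\alpha\in R^+}\lceil(\nu,\alpha)\rceil .
\end{equation}
If $\nu\in P^\vee$, then $S_\nu$ is a spherical Schubert variety in a component of the affine Grassmannian. All its $K$-orbits have dimensions of the same parity, so $S_\nu\setminus Ky_\nu$ contains no divisor.

For $\eps\in P^\vee$ we also write $t_\eps$ for the automorphism $x_\alpha(f)\mapsto x_\alpha(t^{-(\eps,\alpha)}f)$ of $G((t))$. For dominant $\eps$ it induces an isomorphism $t_\eps:\cF_\nu\to\cF_{\nu+\eps}$ which preserves base points, and the stabilizer of $y_\eps$ in $\cN$ is $t_\eps(\cN)$.

\subsection{Poles along curves}

For a $\Q$-Cartier divisor $\Theta$ on a normal projective variety $Y$, put
\[
\Gamma(Y,\Theta)=\{f\in\F(Y)^\times:\dv f+\Theta\ge0\}\cup\{0\}=H^0(Y,\cO(\fl\Theta)).
\]
Effectivity is preserved by pull-back and push-forward. Hence, for a birational morphism $\pi:Z\to Y$ of normal projective varieties,
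\begin{equation}\label{e:birat}
\Gamma(Z,\pi^*\Theta)=\Gamma(Y,\Theta).
\end{equation}
Suppose that $\Theta$ is supported outside a dense open set $C$. A \emph{test curve} is a morphism $c:\mathbb P^1\to Y$ with $c(z)\in C$ for all $z\ne0$. We say that $f\in\F[C]$ \emph{passes} $c$ if $f\circ c$ has a pole of order at most $\deg c^*\Theta$ at $0$.

\begin{lem}\label{l:test}
Every element of $\Gamma(Y,\Theta)$ passes all test curves. Conversely, let $f\in\F[C]$. Suppose that each prime divisor $F\subset Y\setminus C$ has a dense set of points of the form $c(0)$, with $c$ a test curve passed by $f$. Then $f\in\Gamma(Y,\Theta)$.
\end{lem}

\begin{proof}
The divisor $c^*\Theta$ is supported at $0$. So, if $f\circ c\ne0$, then $f$ passes $c$ exactly when $c^*(\dv f+\Theta)$ has nonnegative multiplicity at $0$. This proves the first claim. Now suppose that $F$ has negative multiplicity in $\dv f+\Theta$. Choose $c$ passed by $f$ such that $c(0)$ lies on $F$ and on no other component of that divisor. Then $c^*(\dv f+\Theta)$ is negative at $0$, a contradiction.
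\end{proof}

\section{Demazure flags for real weights}\label{s:real}

\subsection{Demazure functors}

In this section a \emph{module} is an object $\F_\zeta\otimes M$, where $\zeta\in\hat P_\R$ and $M$ is a finite-dimensional rational $\cB$-module. It is regarded as a $\cU$-module graded by the coset $\zeta+\hat P$. Morphisms are $\cU$-linear and preserve weights.

For rational $M$, put $\cD_i^qM=H^q(\cP_i/\cB,\cP_i\times^\cB M^*)^*$. This is a $\cP_i$-module, and it vanishes for $q>1$. Any module can be written as $\F_\zeta\otimes M$ with $M$ rational and $0\le\pr\zeta{\beta_i}<1$. With such a $\zeta$, define
\[
\cD^q_i(\F_\zeta\otimes M)=\F_{s_i\zeta}\otimes\cD_i^qM,\qquad\cD_i=\cD_i^0 .
\]
Two choices of $\zeta$ differ by a character of $\cP_i$, so the choice is immaterial. Short exact sequences give long exact sequences. Filtering by one-dimensional modules, we get
\begin{equation}\label{e:euler}
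\ch\cD_iM-\ch\cD_i^1M=\partial_i\ch M\quad\text{in }\Z[\hat P_\R].
\end{equation}

\begin{lem}\label{l:quad}
For any module $M$ we have $\cD^1_i\cD_iM=0$. If the weights of $M$ are integral on $\beta_i^\vee$, then $\cD_i\cD_iM\cong\cD_iM$. Otherwise $\cD_i\cD_iM=0$.
\end{lem}

\begin{proof}
We have $\cD_iM=\F_{s_i\zeta}\otimes M'$, where $M'$ is a $\cP_i$-module and $a=\pr\zeta{\beta_i}\in[0,1)$. If $a=0$, the tensor identity reduces the claim to the cohomology of $\cO_{\mathbb P^1}$. If $a>0$, choose $\chi\in\hat P$ with $\pr\chi{\beta_i}=1$ and write $\cD_iM=\F_{s_i\zeta+\chi}\otimes(\F_{-\chi}\otimes M')$. Here $\pr{s_i\zeta+\chi}{\beta_i}=1-a\in(0,1)$. The claim follows from the tensor identity, since $\cO_{\mathbb P^1}(-1)$ has no cohomology.
\end{proof}

\subsection{Real divisors on Bott--Samelson varieties}

For a word $\bi=(i_1,\dots,i_L)$, let
\[
Z=Z(\bi)=\cP_{i_1}\times^\cB\dots\times^\cB\cP_{i_L}/\cB .
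\]
This is a tower of $\mathbb P^1$-bundles. The divisor $Z_k=\{p_k\in\cB\}$ is identified with $Z(\bi^k)$, where $\bi^k$ is $\bi$ with its $k$-th letter omitted. Given $\bmu=(\mu_0,\dots,\mu_L)\in\hat P_\R^{L+1}$, put
\[
\chi_L=\mu_L,\qquad\chi_{k-1}=\mu_{k-1}+s_{i_k}\chi_k,\qquad b_k=\pr{\chi_k}{\beta_{i_k}},\qquad A=\sum_{k=1}^Lb_kZ_k,
\]
and define
\[
H^q(\bi,\bmu)=\F_{\chi_0}\otimes H^q(Z,\cO(\fl A))^* .
\]
When $\bmu=(0,\dots,0,\Lambda)$, we write $H^q(\bi,\Lambda)$.

Suppose that $\bmu$ is integral. Then $\F_{-\chi_0}\otimes\cO(A)$ is the usual equivariant line bundle
\begin{equation}\label{e:usual}
\F_{-\mu_0}\otimes\bigotimes_{k\ge1}\pi_k^*(\mathcal G\times^\cB\F_{-\mu_k}),\qquad\pi_k[p_1,\dots,p_L]=p_1\cdots p_k\cB .
\end{equation}
Indeed, the rational function $\phi_k(bs_{i_k}b')=(s_{i_k}\chi_k)(b)\,\chi_k(b')$ on $\cP_{i_k}$ has order $b_k$ along $\cB$. So $\prod_k\phi_k(p_k)$ is a rational section of \eqref{e:usual} with divisor $A$, and it is a $\cB$-eigenvector of weight $-\chi_0$.

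\begin{lem}\label{l:tower}
Let $\bi'$ and $\bmu'$ be obtained by dropping the first entries. Then
\[
H^q(\bi,\bmu)\cong\F_{\mu_0}\otimes\cD^q_{i_1}H^0(\bi',\bmu')
\]
holds for $q=0$. It holds for all $q$ if $H^{>0}(\bi',\bmu')=0$.
\end{lem}

\begin{proof}
For integral $\bmu$, this follows from \eqref{e:usual} and the Leray spectral sequence of $Z\to\cP_{i_1}/\cB$. In general, choose $\chi_k^\circ\in\hat P$ with $\pr{\chi^\circ_k}{\beta_{i_k}}=\fl{b_k}$ for $k\ge1$, and put $\chi_0^\circ=s_{i_1}\chi_1^\circ$. These weights come from an integral sequence $\bmu^\circ$ with $\mu_0^\circ=0$ and divisor $\fl A$. The weight $\zeta=\chi_1-\chi_1^\circ$ satisfies $0\le\pr\zeta{\beta_{i_1}}<1$. Passing from $\bmu^\circ$ to $\bmu$ twists $H^q(\bi',\cdot)$ by $\zeta$ and $H^q(\bi,\cdot)$ by $\mu_0+s_{i_1}\zeta$. This agrees with the definition of $\cD^q_{i_1}$.
\end{proof}

\begin{lem}\label{l:restrict}
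Let $\bmu=(0,\dots,0,\Lambda)$ and suppose that $b_k\in\Z$. Then, for all $q$,
\[
\F_{\chi_0}\otimes H^q\big(Z_k,\cO(\fl A)|_{Z_k}\big)^*\cong H^q(\bi^k,\Lambda).
\]
\end{lem}

\begin{proof}
Mark the data of $(\bi^k,\Lambda)$ with a bar, keeping the old indices. Then $\bar\chi_j=\chi_j$ for $j>k$, and
\[
\bar\chi_j-\chi_j=b_k\,s_{i_{j+1}}\cdots s_{i_{k-1}}\beta_{i_k}\qquad\text{for }j<k.
\]
So the differences $\bar b_j-b_j$ are integers, and it suffices to find an equivariant isomorphism
\[
\cO(b_kZ_k)|_{Z_k}\cong\F_{\chi_0-\bar\chi_0}\otimes\cO\Big(\sum_{j\ne k}(\bar b_j-b_j)(Z_j\cap Z_k)\Big).
\]
Both sides depend on $\Lambda$ only through $b_k$, so we may take $\Lambda$ integral. In that case the isomorphism says that the bundle \eqref{e:usual} for $(\bi,\Lambda)$ restricts to the one for $(\bi^k,\Lambda)$, which is clear.
\end{proof}

Suppose that $\bi$ is a reduced word for $w$ and that $\bmu=(0,\dots,0,\Lambda)$. Put $\eta=w\Lambda$. Then $\chi_0=\eta$ and
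\begin{equation}\label{e:bk}
b_k=\pr\Lambda{\vartheta_k}=-\pr\eta{\gamma_k},\qquad\vartheta_k=s_{i_L}\cdots s_{i_{k+1}}\beta_{i_k},\quad\gamma_k=s_{i_1}\cdots s_{i_{k-1}}\beta_{i_k}.
\end{equation}
The $\vartheta_k$ are distinct positive real roots. The $\gamma_k$ are the positive roots made negative by $w^{-1}$.

\begin{lem}\label{l:indep}
If $\Lambda\in\hat C$ has positive level and $\bi$ is a reduced word for $w$, then $H^0(\bi,\Lambda)$ depends only on $\eta=w\Lambda$.
\end{lem}

\begin{proof}
First fix $w$. By \eqref{e:bk}, adding a small element of $\hat C$ to $\Lambda$ changes no $\fl{b_k}$, for any reduced word. So we may assume that $\Lambda$ is rational. Then $A$ is the pull-back of a $\Q$-Cartier divisor on $\overline{\cB w\cB}/\cB$ which does not depend on $\bi$, and \eqref{e:birat} applies. The choice of $w$ with $w\Lambda=\eta$ does not matter either, by Lemma \ref{l:tower}, because $\cD_i\F_\Lambda=\F_\Lambda$ whenever $s_i\Lambda=\Lambda$.
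\end{proof}

We denote this module by $E(\eta)$. It has $\eta$ as a weight, since $A\ge0$. A filtration whose quotients have the form $E(\eta)$ will be called an \emph{$E$-flag}.

If $\pr\eta{\beta_i}\ge0$, then $s_iw_\eta>w_\eta$, and so $\cD_iE(\eta)\cong E(s_i\eta)$ by Lemma \ref{l:tower}. Together with Lemma \ref{l:quad}, this gives
\begin{equation}\label{e:DE}
\cD_iE(\eta)\cong\begin{cases}E(s_i\eta)&\text{if }\pr\eta{\beta_i}\ge0,\\ E(\eta)&\text{if }\pr\eta{\beta_i}\in\Z_{<0},\\0&\text{otherwise.}\end{cases}
\end{equation}
It also gives $\cD_i^1E(\eta)=0$ whenever $\pr\eta{\beta_i}\le0$. By iterating \eqref{e:DE}, for any word $\bi$ of length $L$ and any $\Lambda\in\hat C$ of positive level,
\begin{equation}\label{e:anyword}
H^0(\bi,\Lambda)\text{ is zero or is isomorphic to some }E(\eta)\text{ with }|\eta|\le L .
\end{equation}

\subsection{A vanishing theorem}

\begin{prop}\label{p:vanish}
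For every word $\bi$ and every $\Lambda\in\hat C$ of positive level, $H^{>0}(\bi,\Lambda)=0$. Consequently $\cD_i^1E(\eta)=0$ for all $i$ and $\eta$.
\end{prop}

\begin{proof}
The second claim follows from the first by Lemma \ref{l:tower}. We prove the first by induction on $L$, the case $L=0$ being trivial.

By the induction hypothesis, Lemma \ref{l:tower} and \eqref{e:anyword}, either all $H^q(\bi,\Lambda)$ vanish, or $H^q(\bi,\Lambda)\cong\cD^q_{i_1}E(\eta)$ for some $\eta$ with $|\eta|<L$. If $\pr\eta{\beta_{i_1}}\le0$, we are done. Otherwise the induction hypothesis and Lemma \ref{l:tower} allow us to replace $\bi$ by a reduced word of length at most $L$, namely $i_1$ followed by a reduced word for $w_\eta$. So assume that $\bi$ is reduced.

The coroots $\vartheta_k^\vee$ in \eqref{e:bk} are pairwise nonproportional. After adding a small generic element of $\hat C$ to $\Lambda$, which does not change $\fl A$, we may assume that the $b_k$ are positive and that $b_j/b_k$ is irrational for $j\ne k$.

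Now let $\sigma$ increase from $0$ to $1$. Initially $\fl{\sigma A}=0$, and $H^{>0}(Z,\cO)=0$. The divisor $\fl{\sigma A}$ jumps finitely many times. At each jump it increases by a single $Z_k$, and $\sigma b_k\in\Z$. Consider the sequence
\[
0\to\cO(\fl{\sigma A}-Z_k)\to\cO(\fl{\sigma A})\to\cO(\fl{\sigma A})|_{Z_k}\to0 .
\]
The last sheaf has no higher cohomology, by Lemma \ref{l:restrict} and the induction hypothesis for $(\bi^k,\sigma\Lambda)$. Hence the vanishing persists through every jump, up to $\sigma=1$.
\end{proof}

\subsection{Twisting by a dominant weight}

For integral weights in simply laced type, the next statement goes back to Joseph \cite{Jo}.

\begin{prop}\label{p:twist}
If $\eta$ has positive level and $\mu\in\hat C$, then $\F_\mu\otimes E(\eta)$ has an $E$-flag.
\end{prop}

\begin{proof}
Call $(\eta,\mu)$ \emph{generic} if no point of $\eta+\R\mu$ is integral on two distinct positive real coroots. We first treat generic pairs, by induction on $L=|\eta|$.

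Let $\bi$ be a reduced word for $w=w_\eta$. Put $\eta_\sigma=\eta+\sigma\mu$, and let $A_\sigma$ be the divisor attached to $(\bi,w^{-1}\eta_\sigma)$. Its coefficients $b_k(\sigma)=-\pr{\eta_\sigma}{\gamma_k}$ are weakly decreasing in $\sigma$. Let $\sigma_0\in[0,1]$ be maximal such that all $b_k(\sigma_0)\ge0$. Each root $w\beta_j$ is either positive or equal to some $-\gamma_k$. Hence $w^{-1}\eta_\sigma\in\hat C$ for $0\le\sigma\le\sigma_0$.

By genericity, $\fl{A_\sigma}$ drops by a single $Z_k$ just after each of finitely many values $\sigma\in[0,\sigma_0)$, and at these values $b_k(\sigma)\in\Z$. The divisor $\fl{A_\sigma}-Z_k$ equals $\fl{A_{\sigma'}}$ for a slightly larger $\sigma'$, so it has no $H^1$ by Proposition \ref{p:vanish}. Therefore
\[
0\to H^0\big(Z,\cO(\fl{A_\sigma}-Z_k)\big)\to H^0\big(Z,\cO(\fl{A_\sigma})\big)\to H^0\big(Z_k,\cO(\fl{A_\sigma})|_{Z_k}\big)\to0
\]
is exact. Dualize and apply Lemma \ref{l:restrict}. We find that $\F_\mu\otimes E(\eta)$ is filtered by
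\[
\F_{(1-\sigma_0)\mu}\otimes E(\eta_{\sigma_0})\qquad\text{and the modules}\qquad\F_{(1-\sigma)\mu}\otimes H^0(\bi^k,w^{-1}\eta_\sigma).
\]
If $\sigma_0=1$, the first module is $E(\eta+\mu)$. If $\sigma_0<1$, then some $b_k(\sigma_0)=0$, so $|\eta_{\sigma_0}|<L$ and the induction hypothesis applies. By \eqref{e:anyword}, each of the other modules is zero or has the form $\F_{(1-\sigma)\mu}\otimes E(\eta')$ with $|\eta'|<L$. Comparing weights gives $\eta'\in\eta_\sigma+\hat P$. So this pair is again generic, and the induction hypothesis applies.

To remove the genericity assumption, we claim that
\begin{equation}\label{e:perturb}
E(\eta-\zeta)\cong\F_{-\zeta}\otimes E(\eta)\qquad\text{for all sufficiently small }\zeta\in\hat C .
\end{equation}
Let $w$ be the longest element with $w^{-1}\eta\in\hat C$. If $\pr{w^{-1}\eta}{\beta_j}=0$, then $w\beta_j<0$. Hence $w^{-1}(\eta-\zeta)\in\hat C$ for small $\zeta\in\hat C$. By \eqref{e:bk}, replacing $\eta$ by $\eta-\zeta$ increases each $b_k$ by a small nonnegative amount, so $\fl A$ is unchanged. This proves \eqref{e:perturb}.

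The pair $(\eta-\zeta,\mu)$ is generic for all $\zeta$ outside a countable union of hyperplanes. Choose such a $\zeta\in\hat C$, so small that \eqref{e:perturb} holds for $\eta$ and for each of the finitely many weights $\eta'$ of $\F_\mu\otimes E(\eta)$. Then $\F_{\mu-\zeta}\otimes E(\eta)$ has a filtration with quotients $E(\eta'-\zeta)\cong\F_{-\zeta}\otimes E(\eta')$. Twisting by $\zeta$ completes the proof.
\end{proof}

\begin{cor}\label{c:flag}
The functor $\cD_i$ is exact on short exact sequences of modules with an $E$-flag. It preserves this class of modules and acts on their characters as $\partial_i$. If all $\mu_k\in\hat C$ and $\mu_L$ has positive level, then
\[
H^0(\bi,\bmu)\cong\F_{\mu_0}\otimes\cD_{i_1}\big(\F_{\mu_1}\otimes\cdots\otimes\cD_{i_L}\F_{\mu_L}\big)
\]
has an $E$-flag, and its character is $e^{\mu_0}\partial_{i_1}(e^{\mu_1}\cdots\partial_{i_L}e^{\mu_L})$.
\end{cor}

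\begin{proof}
Combine Propositions \ref{p:vanish} and \ref{p:twist} with \eqref{e:euler}, \eqref{e:DE} and Lemma \ref{l:tower}.
\end{proof}

We call these modules \emph{generalized Demazure modules}, as in \cite{LLM} for integral $\bmu$.

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{The convolution variety and its boundary}

Fix a chain $\bl$. Put $\ell_{n+1}=0$, $\nu_0=0$, $\nu_j=\eps_1+\dots+\eps_j$ and $d_\alpha(s)=\sum_{q>s}\xi^\alpha_q$. Then
\begin{equation}\label{e:d}
\lambda=\sum_j(\ell_j-\ell_{j+1})\nu_j,\qquad d_\alpha(s)=r_\alpha\sum_j(\ell_j-\ell_{j+1})\max\{0,(\nu_j,\alpha)-s\}.
\end{equation}
For the second formula, consider the step function which equals $\ell_jr_\alpha$ between $(\nu_{j-1},\alpha)$ and $(\nu_j,\alpha)$, and vanishes beyond $(\nu_n,\alpha)$. Both sides are its integral over $(s,\infty)$.

We define a $K$-stable variety $Y\subset\prod_j\cF_{\nu_j}$ recursively. If $n=1$, let $Y=S_{\eps_1}$. If $n>1$, let $Y'$ be the variety attached to $\bl'$. Then $t_{\eps_1}Y'$ is stable under $t_{\eps_1}(K)$, which is the stabilizer of $y_{\eps_1}$ in $G((t))$. Put
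\[
Y=\{(gy_{\eps_1},\,g\,t_{\eps_1}p): g\in G((t)),\ gy_{\eps_1}\in S_{\eps_1},\ p\in Y'\}.
\]
This is the usual convolution variety. It is a locally trivial fibration over $S_{\eps_1}$ with fibre $Y'$, so it is normal, irreducible and projective.

Let $y=(y_{\nu_1},\dots,y_{\nu_n})$ and $C=\cN y=\cU y$. The point $y$ is fixed by $B[[t]]$, and its stabilizer in $\cN$ is that of $y_{\nu_n}$. Write $\iota(p)=(y_{\eps_1},t_{\eps_1}p)$ for $p\in Y'$. The part of $Y$ over the open cell of $S_{\eps_1}$ is
\begin{equation}\label{e:fibre}
\cN\times^{t_{\eps_1}(\cN)}\iota(Y').
\end{equation}
By induction, $C$ is open and dense in $Y$.

Choose $N\ge1$ such that all the weights $N(\ell_j-\ell_{j+1})(\Lambda_0+\nu_j)$ are integral. Let $\mathcal M$ be the restriction to $Y$ of the line bundle $\boxtimes_j\cL_{\nu_j}^{N(\ell_j-\ell_{j+1})}$. It has a $\cU$-invariant trivializing section $\varsigma$ over $C$. Put $\Theta=\frac1N\dv\varsigma$.

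For $\alpha\in R^+$, $s\ge0$ and $b\in\F$, the formula
\[
c_{\alpha,s,b}(z)=x_{-\alpha}\Big(\frac{t^s}{z-bt}\Big)\,y,\qquad z\in\mathbb P^1\setminus\{0\},
\]
defines a morphism to $C$. Since $Y$ is projective, it extends to a test curve.

\begin{lem}\label{l:degree}
For all $g\in\cN$, the degree of $\Theta$ on the test curve $gc_{\alpha,s,b}$ is $d_\alpha(s)$.
\end{lem}

\begin{proof}
We may take $g=1$. Consider the component of the curve in $\cF_\nu$, where $\nu=\nu_j$. It is constant if $s\ge(\nu,\alpha)$. Otherwise put $\gamma=-\alpha+s\delta$, and apply \eqref{e:P1} to the copy of $SL_2[[t]]$ generated by the groups $x_{\mp\alpha}(t^{\pm s}\F[[t]])$. Its upper triangular subgroup fixes $y_\nu$, so the component is
\[
z\mapsto x_\alpha(-bt^{1-s})\,x_\alpha(zt^{-s})\,s_\gamma y_\nu .
\]
This is a translate of the orbit of $y_\nu$ under the $SL_2$ attached to $\gamma$. The degree of $\cL_\nu$ on it is $-\pr{\Lambda_0+\nu}\gamma=r_\alpha((\nu,\alpha)-s)$. Now use \eqref{e:d}.
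\end{proof}

\begin{lem}\label{l:dense}
Let $F\subset Y\setminus C$ be a prime divisor. One of the following holds.
\begin{enumerate}[(i)]
\item There are a simple root $\alpha$ and an index $0\le j<n$ such that, with $s=(\nu_j,\alpha)$, the points $gc_{\alpha,s,b}(0)$, for $g\in\cN$ and $b\ne0$, form a dense subset of $F$.
\item The chain is not rectangular, and there are $\alpha\in R^+$ and $s\ge0$ such that the points $gc_{\alpha,s,0}(0)$, for $g\in\cN$, form a dense subset of $F$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $n$. Suppose first that $F$ meets the open set \eqref{e:fibre}, so that $n>1$. Then $F$ is the closure of $\cN\iota(F')$ for a boundary divisor $F'$ of $Y'$. The map $\iota$ intertwines the actions of $\cN$ and $t_{\eps_1}(\cN)\subset\cN$. It sends the curve $c_{\alpha,s,b}$ of $Y'$ to the curve $c_{\alpha,s+(\eps_1,\alpha),b}$ of $Y$. So the claim for $F'$ implies the claim for $F$.

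Otherwise $F$ is the preimage of a Schubert divisor $F_1\subset S_{\eps_1}$. There are two cases.

Suppose that $F_1$ meets $Ky_{\eps_1}$. Evaluation at $t=0$ maps this orbit onto a partial flag variety of $G$, and the open cell is the preimage of the open $N^-$-orbit. Hence the preimage of $F_1$ in $K$ is $\{g:g(0)\in\overline{N^-s_\alpha B}\}$ for some simple root $\alpha$. Since $F$ is irreducible and meets the open orbit $Ky$, the points $gy$ with $g(0)\in N^-s_\alpha B$ are dense in $F$.

Such an element $g$ lies in $s_\alpha\cN B[[t]]$. Since $s_\alpha$ permutes the negative roots other than $-\alpha$, we get
\[
g\in\cN\,x_\alpha(f)s_\alpha B[[t]]\qquad\text{for some }f\in t\F[[t]].
\]
Generically $f=-bt+\cdots$ with $b\ne0$, and then $1/f-1/(-bt)\in\F[[t]]$. By \eqref{e:P1},
\[
gy\in\cN\,x_\alpha(-bt)s_\alpha y=\cN\,c_{\alpha,0,b}(0).
\]
Thus (i) holds with $j=0$.

Suppose now that $F_1$ does not meet $Ky_{\eps_1}$. Then $\eps_1\notin P^\vee$, so $n=1$ and the chain is not rectangular. The divisor $F=F_1$ is the closure of $\cB s_\gamma y$, for a positive real root $\gamma$ with $\pr{\Lambda_0+\eps_1}\gamma<0$. Necessarily $\gamma=-\alpha+s\delta$ with $\alpha\in R^+$ and $s\ge0$, and then $s_\gamma y=c_{\alpha,s,0}(0)$. As a component of $S_{\eps_1}\setminus Ky$, the divisor $F$ is $K$-stable. So the finite part of $s_\gamma(\Lambda_0+\eps_1)$ is dominant, and $\cB s_\gamma y=\cN s_\gamma y$. Thus (ii) holds.
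\end{proof}

\subsection{The isomorphism with a generalized Demazure module}

Let $\Gamma=\Gamma(Y,\Theta)$ and $E=\F_\lambda\otimes\Gamma^*$. Let $v\in E$ be evaluation at $y$. Since $\cN y$ is dense in $Y$, the vectors $gv$ with $g\in\cN$ span $E$.

\begin{lem}\label{l:K}
The $\cB$-module structure of $E$ extends to a structure of graded rational $K$-module. With this structure, $E$ is a quotient of $V_\F(\bl)$.
\end{lem}

\begin{proof}
Let $\Delta$ be the rational function on $K$ given by $\Delta(gh)=\lambda(h(0))$ for $g\in\cN$ and $h\in B[[t]]$. It is invariant under loop rotation and under left translation by $\cU$, and it has $T$-weight $-\lambda$. For $f\in\Gamma$ put $\tilde f(g)=f(gy)\Delta(g)$. We claim that the space $\tilde\Gamma$ of these functions is stable under left translation by $K$.

Let $h\in K$. The function $h\Delta/\Delta$ comes from the partial flag variety of $G$ attached to $\lambda$. The weights $\lambda$ and $\nu_n$ have the same stabilizer in $\mathcal W$, so $Ky$ maps to that variety. Hence $h\Delta/\Delta$ is a rational function on $Y$. By \eqref{e:d}, the group $B[[t]]$ acts on the fibre of $\mathcal M$ at $y$ through $-N\lambda$. So $\varsigma$ pulls back to $\Delta^N$ on $K$, and $h\varsigma/\varsigma=(h\Delta/\Delta)^N$.

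A rational function $f$ lies in $\Gamma$ exactly when $f^N\varsigma$ is a regular section of $\mathcal M$. For $f\in\Gamma$, put $f'=(hf)\cdot h\Delta/\Delta$. Then $f'^N\varsigma=h(f^N\varsigma)$ is regular, so $f'\in\Gamma$. Since $h\tilde f=\widetilde{f'}$, the claim follows.

A finite-dimensional translation-invariant space of rational functions on an algebraic group consists of regular functions. Hence $E=\tilde\Gamma^*$ is a graded rational $K$-module. Its weights are at most $\lambda$, and $E_\lambda=\F v$ lies in degree zero. So $E$ is a quotient of $W^c_\F(\lambda)$.

By \eqref{e:exp}, we have
\begin{equation}\label{e:curveop}
x_{-\alpha}\Big(\frac{t^s}{z-bt}\Big)=\sum_{p\ge k\ge0}b^{p-k}z^{-p}\,\big(X_{\alpha,s}(u)^{(k)}\big)_p,
\end{equation}
where the subscript denotes the coefficient of $u^p$. By Lemmas \ref{l:test} and \ref{l:degree}, this operator applied to $v$ has a pole of order at most $d_\alpha(s)$ at $z=0$. Take $b=1$ and separate weights. We obtain \eqref{e:A} for all $\alpha$ and $s$, with $d=d_\alpha$. By Lemma \ref{l:equiv}, $v$ satisfies \eqref{e:rel}.
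\end{proof}

\begin{lem}\label{l:upper}
Let $M$ be a graded quotient of $W^c_\F(\lambda)$. Suppose that, with $d=d_\alpha$, its generator satisfies
\begin{enumerate}[(1)]
\item \eqref{e:A} for all simple $\alpha$ and all $s=(\nu_j,\alpha)$, $0\le j<n$;
\item \eqref{e:B} for all $\alpha\in R^+$ and $s\ge0$.
\end{enumerate}
Then $\dim M\le\dim E$. If $\bl$ is rectangular, (2) is needed only for simple $\alpha$.
\end{lem}

\begin{proof}
Let $v$ be the generator of $M$. We have $d_\alpha(s)=0$ for $s\ge(\nu_n,\alpha)$. So (2) shows that the stabilizer of $y$ in $\cN$ fixes $v$. In the rectangular case this stabilizer is $t_{\nu_n}(\cN)$, and the simple roots suffice by Lemma \ref{l:gen}.

Therefore each $\phi\in M^*$ defines a function $f_\phi\in\F[C]$ by $f_\phi(gy)=\phi(gv)$, $g\in\cN$. The map $\phi\mapsto f_\phi$ is injective, because $M=U_\F(\mathfrak n^-[t])v$ is spanned by $\cN v$. By \eqref{e:curveop} and Lemma \ref{l:degree}, hypothesis (1) shows that $f_\phi$ passes the curves in Lemma \ref{l:dense}(i). Likewise, (2) shows that it passes those in Lemma \ref{l:dense}(ii), which do not occur in the rectangular case. By Lemma \ref{l:test}, $f_\phi\in\Gamma$.
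\end{proof}

Lemma \ref{l:upper} applies to each of the following modules:
\begin{itemize}
\item $V_\F(\bl)$, by Lemma \ref{l:equiv};
\item for rectangular $\bl$, the module defined by \eqref{e:rel} for simple $\alpha$ only, by the same lemma;
\item for $n=1$, the module $D_\F(\ell_1,\lambda)$. Here (1) is \eqref{e:garland}, and (2) is the definition.
\end{itemize}
Each of them surjects onto $E$, by Lemmas \ref{l:K} and \ref{l:equiv}. So each is isomorphic to $E$. This proves the statements about presentations in Theorem \ref{t:main}(a).

We now identify $E$. Let $\eta=\ell_n\Lambda_0+\lambda_n$. Concatenate reduced expressions of $t_{\eps_1},\dots,t_{\eps_{n-1}},w_\eta$. Insert the weight $(\ell_j-\ell_{j+1})\Lambda_0$ after the $j$-th block for $j<n$, and the weight $w_\eta^{-1}\eta$ at the end. Then move all elements of length zero to the right, applying them to the letters and weights which they pass. These elements permute the $\beta_i$ and preserve $\hat C$. We obtain a word $\bi$, and a sequence $\bmu$ in $\hat C$ which is zero except at the ends $k_1<\dots<k_n$ of the blocks, such that
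\[
s_{i_1}\cdots s_{i_{k_j}}\mu_{k_j}\equiv(\ell_j-\ell_{j+1})(\Lambda_0+\nu_j)\pmod{\R\delta}.
\]
The element $s_{i_1}\cdots s_{i_{k_j}}$ carries a weight of $\hat C$ to $\Lambda_0+\nu_j$, and $k_j=|\Lambda_0+\nu_j|$ by \eqref{e:len}. Hence the first $k_j$ letters form a reduced word for $w_{\Lambda_0+\nu_j}$.

The maps $\pi_{k_j}$ therefore induce a $\cB$-equivariant morphism $Z(\bi)\to\prod_j\cF_{\nu_j}$ which sends the open cell isomorphically onto $C$. It is a birational morphism onto $Y$. The section $\varsigma$ pulls back to the $\cU$-invariant section described after \eqref{e:usual}, for the sequence $N\bmu$ modulo $\R\delta$. So $\Theta$ pulls back to $A$. By \eqref{e:birat},
\begin{equation}\label{e:gendem}
\F_{\chi_0-\lambda}\otimes V_\F(\bl)\cong H^0(\bi,\bmu),\qquad\text{where }\chi_0\equiv\ell_1\Lambda_0+\lambda\pmod{\R\delta}.
\end{equation}

Now apply the character formula of Corollary \ref{c:flag}. For $n=1$ it gives \eqref{e:ch1}. For $n>1$ it gives \eqref{e:ch2}, because $\pi\partial_i=\partial_{\pi(i)}\pi$ for $\pi$ of length zero, and
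\[
t_{\eps_1}(\ell_1\Lambda_0+\lambda-\lambda_1)=\ell_1\Lambda_0+\lambda-m\delta.
\]
This completes the proof of part (a). The case $n=1$ of \eqref{e:gendem} reads
\begin{equation}\label{e:ED}
E(\ell\Lambda_0+\kappa+m\delta)\cong\F_{\ell\Lambda_0}\otimes D_\F(\ell,\kappa,m),\qquad\kappa\in P^+ .
\end{equation}
This holds for $\kappa=0$ too, both sides being one-dimensional.

\subsection{Demazure flags and the bound on the level}\label{ss:flags}

Let $\ell\ge\ell_1$. By \eqref{e:gendem} and Corollary \ref{c:flag}, with $\mu_0$ a suitable element of $(\ell-\ell_1)\Lambda_0+\R\delta$, the module $\F_{\ell\Lambda_0}\otimes V_\F(\bl)$ has an $E$-flag. We turn it into a flag of $K$-modules.

Let $\cD$ be the composite of the $\cD_i$, $i\in I$, along a reduced word for $w_0$. It commutes with twisting by $\ell\Lambda_0$. Put $\mathcal I=T\cU$. The Bott--Samelson variety of this word maps birationally onto the smooth variety $K/\mathcal I$. By the projection formula, $\cD M=(\operatorname{ind}_{\mathcal I}^KM^*)^*$ for every graded rational $\mathcal I$-module $M$. Thus $\cD$ takes values in graded $K$-modules, and it fixes $V_\F(\bl)$.

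Apply $\cD$ to the $E$-flag. By Corollary \ref{c:flag} we obtain a filtration of $V_\F(\bl)$ by graded $K$-submodules. All the weights involved are integral on $\beta_i^\vee$ for $i\in I$. So, by \eqref{e:DE}, the quotients twisted by $\ell\Lambda_0$ are modules $E(\ell\Lambda_0+\kappa+m\delta)$ with $\kappa\in P^+$. By \eqref{e:ED}, the quotients are isomorphic to $D_\F(\ell,\kappa,m)$ as graded $\mathcal I$-modules. Since $K/\mathcal I$ is complete, these isomorphisms are $K$-linear. This is the required flag. The graded characters of the $D_\F(\ell,\kappa,m)$ are linearly independent, so part (a) shows that the multiplicities do not depend on $\F$.

For the converse we need the following fact. If $\ell$ is a positive integer and $k=\lambda(h_i)-\ell r_i>0$, then
\begin{equation}\label{e:nonzero}
(x^-_{\alpha_i,1})^{(k)}v\ne0\quad\text{in }D_\F(\ell,\lambda).
\end{equation}
Indeed, for the chain $((\ell,\lambda))$ we may take $N=1$, and then $\mathcal M$ is globally generated. A section which does not vanish at $c_{\alpha_i,1,0}(0)$ gives a function in $\Gamma$ whose pole along this curve has order exactly $d_{\alpha_i}(1)=k$. By \eqref{e:curveop}, this is \eqref{e:nonzero}.

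Now suppose that $\eps_1\in P^\vee$ and that $V_\F(\bl)$ has a Demazure flag of positive integral level $\ell<\ell_1$. Its top quotient is generated by the image of $v$, so it is $D_\F(\ell,\lambda)$. Choose $i$ with $(\eps_1,\alpha_i)\ge1$. For the chain $\bl$ we have $\xi^{\alpha_i}_1=\ell_1r_i$, and hence
\[
k:=\lambda(h_i)-\ell r_i>\lambda(h_i)-\ell_1r_i=d_{\alpha_i}(1)\ge0 .
\]
By \eqref{e:B}, $(x^-_{\alpha_i,1})^{(k)}v=0$ in $V_\F(\bl)$. This contradicts \eqref{e:nonzero}, and part (b) is proved.

\subsection{Fusion products and the tensor product factorization}

We first show that
\begin{equation}\label{e:dim}
\dim V_\F(\bl)=\prod_j\dim D_\F(\ell_j,\lambda_j).
\end{equation}
The argument is the one used for integral levels in \cite{FL06}. Let $a=\pr\eta{\beta_i}$. For $f\in e^\eta\Z[\hat P]$, formula \eqref{e:op} can be written as
\[
\partial_if=\frac{s_if-e^{(1-a+\fl a)\beta_i}f}{1-e^{\beta_i}} .
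\]
Work modulo $\R\delta$. Then $\Z[P]^{\mathcal W}$ is fixed by the extended affine Weyl group, so multiplication by its elements commutes with $\partial_{t_{\eps_1}}$. The ungraded character of $V_\F(\bl')$ lies in $\Z[P]^{\mathcal W}$. By \eqref{e:ch2} and \eqref{e:ch1},
\[
e^{\ell_1\Lambda_0}\ch V_\F(\bl)=\ch V_\F(\bl')\cdot\partial_{t_{\eps_1}}e^{\ell_1\Lambda_0}=e^{\ell_1\Lambda_0}\ch V_\F(\bl')\,\ch D_\F(\ell_1,\lambda_1).
\]
Induction on $n$ gives \eqref{e:dim}.

Now let $M=\bigotimes_bV_\F(\bl^b)_{a_b}$, and let $v=\bigotimes_bv_b$ be the tensor product of the generators. By \eqref{e:dim}, $\dim M=\dim V_\F(\bl)$.

The submodule $U_\F(\g[t])v$ is stable under the operators \eqref{e:exp}. For $f\in\F[t]$, the operator $x_{-\alpha}(f)$ acts on $M$ as $\bigotimes_bx_{-\alpha}(f(t+a_b))$. By the Chinese remainder theorem, it can be made to act as any prescribed element of $x_{-\alpha}(\F[[t]])$ on one factor, and trivially on the others. Hence $v$ generates $M$, and the fusion product is defined.

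On the $b$-th factor, $X_\alpha(u)$ acts as $X_\alpha(u/(1-a_bu))$. So, for $k'\le k$, the series
\[
(1-a_bu)^{e_\alpha(k;\bl^b)}X_\alpha(u)^{(k')}v_b
\]
is a polynomial of degree at most $e_\alpha(k;\bl^b)$. The coproduct formula for divided powers now shows that $v$ satisfies \eqref{e:looprel}.

Let $M'$ be any finite-dimensional $U_\F(\g[t])$-module generated by a vector $v$ which spans its top weight space, has weight $\lambda$, and satisfies \eqref{e:looprel}. The top weight space of $\gr M'$ lies in degree zero, so $\gr M'$ is a quotient of $W^c_\F(\lambda)$. The element $(X_\alpha(u)^{(k)})_q$ has degree $q-k$. For $q>\sum_be_\alpha(k;\bl^b)$, relation \eqref{e:looprel} expresses its action on $v$ through elements of lower degree. Since $\sum_be_\alpha(k;\bl^b)\le e_\alpha(k;\bl)$, it follows that
\begin{equation}\label{e:gr}
\gr M'\text{ is a quotient of }V_\F(\bl).
\end{equation}
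Taking $M'=M$ and comparing dimensions proves part (c).

Suppose that all $a_b\ne0$. Then $M$ is a $U_\F(\tilde\g)$-module, by Section \ref{ss:groups}. Elements of weight zero and positive degree kill $v_b$. So $\Lambda^\pm_\alpha(u)$ acts on $v_b$ as it does in an evaluation module, namely by $(1-a_b^{\pm1}u)^{\kappa_b(h_\alpha)}$. These series are group-like, and therefore $M$ is a quotient of $\tilde V_\F(\bl^\bullet,a_\bullet)$. The latter module is generated by $v$ over $U_\F(\g[t])$, by Section \ref{ss:series}. By \eqref{e:gr}, its dimension is at most $\dim V_\F(\bl)=\dim M$. This proves part (d).\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{c:weyl}]
We may assume that all the weights are nonzero. Since $rP\subset P^\vee$, any sequence with all levels equal to $1/r$ is a chain. All its parts $\xi^\alpha_q$ are at most $1$, so $e_\alpha(k;\bl)=\lambda(h_\alpha)$ for $k\ge1$. The relations \eqref{e:rel} and \eqref{e:looprel} are then instances of \eqref{e:garland}. Hence $V_\F(\bl)=W^c_\F(\lambda)$ and $\tilde V_\F(\bl^\bullet,a_\bullet)=W_\F(\bom)$. Apply Theorem \ref{t:main}.
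\end{proof}

\begin{proof}[Proof of Corollary \ref{c:KR}]
Order the pairs $(m_j/r_{i_j},\,m_j\omega_{i_j})$ by decreasing level. They form a rectangular chain, and $\xi^{\alpha_i}$ consists of the $m_j$ with $i_j=i$. For $n=1$, Lemma \ref{l:equiv} and \eqref{e:garland} show that the relations \eqref{e:rel} for simple roots are equivalent to those of $KR_\F(i,m)$. All the claims now follow from parts (a), (b) and (c) of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Z}]
The integral module is finitely generated over $\Z$, and its base change to $\F$ is $V_\F(\bl)$. The dimension of the latter does not depend on $\F$, so there is no torsion. For the second claim, choose $\ell\ge\ell_1$ such that $\ell\ge\kappa(h_\alpha)$ for all weights $\kappa$ of $V_\F(\bl)$ and all $\alpha\in R^+$. Each quotient $D_\F(\ell,\kappa,m)$ of a flag of level $\ell$ is then the Weyl module of highest weight $\kappa$ for $U_\F(\g)$, placed in degree $m$.
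\end{proof}

\subsection{A Chari--Venkatesh module which depends on the field}

We finish with the example announced in Remark \ref{r:limit}.

\begin{prop}\label{p:counter}
Let $\g$ be of type $B_2$ with $\alpha_1$ long, and put $\lambda=2\omega_1$ and $\alpha=\alpha_1+\alpha_2$. Let $\xi^\alpha=(4)$, and let $\xi^\beta=(1^{\lambda(h_\beta)})$ for the other positive roots $\beta$. Let $M$ be the quotient of $W^c_\F(\lambda)$ by the corresponding relations \eqref{e:rel}. Then $M[1]_{\lambda-\alpha_1}$ is nonzero if and only if $\F$ has characteristic $2$.
\end{prop}

\begin{proof}
By \eqref{e:garland} and Lemma \ref{l:equiv}, $M$ is the quotient by the submodule generated by the vectors $(x^-_{\alpha,s})^{(k)}v$ with $s,k\ge1$. The degree one part of this submodule is $U_\F(\g)x^-_{\alpha,1}v$. Since $W^c_\F(\lambda)[1]_\lambda=0$, its weight space of weight $\lambda-\alpha_1$ is spanned by
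\[
x^+_{\alpha_2}x^-_{\alpha,1}v=\pm2\,x^-_{\alpha_1,1}v .
\]
On the other hand, $W^c_\F(\lambda)[1]_{\lambda-\alpha_1}$ is spanned by $x^-_{\alpha_1,1}v$. This vector is nonzero, by \eqref{e:nonzero} with $\ell=1$.
\end{proof}

\end{document}
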